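# A short proof that the capillary–gravity Whitham equation has asymmetric travelling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mæhlen and Svensson Seth proved that the capillary–gravity Whitham equation has asymmetric periodic travelling waves of arbitrarily small amplitude. They also described where these waves bifurcate, and showed that $(2,5)$ is the smallest pair of wave numbers that produces them. We give a short, complete proof of these results. The reduced action depends on three invariants, and their differentials are independent at asymmetric waves. This leaves three equations in three parameters. The decisive coefficient for $(2,5)$ then follows from the third-order approximation of the wave alone.

## 1. The theorem

Periodic travelling waves of the capillary–gravity Whitham equation, rescaled to period $2\pi$, are described by

$$J(u,\lambda):=(M-c)u+u^2=0,\qquad \lambda=(c,\kappa,T)\in(0,\infty)^3. \tag{1}$$

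Here $c$ is the speed, $2\pi/\kappa$ is the original period, $T$ is the surface tension, and

$$Me^{ikx}=m_ke^{ikx},\qquad m_k=m_T(\kappa k),\qquad m_T(\xi)=\sqrt{(1+T\xi^2)\frac{\tanh\xi}{\xi}}.$$

A solution is a pair $(u,\lambda)$ with $u$ real, bounded and $2\pi$-periodic. Closeness to a trivial solution $(0,\lambda_0)$ is measured in $L^\infty\times\mathbb R^3$. A function is *symmetric* if one of its translates is even, and *asymmetric* otherwise.

Call $\lambda$ a *double point* with wave numbers $1\le p<q$ if $m_p=m_q=c$. A common factor of $p$ and $q$ can be absorbed into $\kappa$ (see Section 3), so we take them coprime and put $N=p+q$. By Lemma 1 below, these double points form an analytic curve parametrized by $T\in(0,\frac13)$. At each of them, the kernel of $M-c$ consists of the functions

$$v=r_1\cos p(x+\theta_1)+r_2\cos q(x+\theta_2),\qquad r_1,r_2\ge0. \tag{2}$$

Put $\ell_k=(c-m_k)^{-1}$ for $|k|\ne p,q$, and $\ell_{\pm p}=\ell_{\pm q}=0$. Define a formal power series $Z(X,Y)$ without constant term by

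$$Z=X+Y+L(Z^2),\qquad L(X^aY^b)=\ell_{ap-bq}X^aY^b. \tag{3}$$

Along the curve of double points, set

$$\phi(T)=2^{1-N}\cdot\bigl(\text{coefficient of }X^{q-1}Y^p\text{ in }Z^2\bigr).$$

This is the function $\phi(T;p,q)$ of [1, Definition 4.6]. It is a polynomial in finitely many $\ell_k$, so it is analytic. A double point $\lambda_0=(c_0,\kappa_0,T_0)$ is *symmetry breaking* if $\phi$ changes sign at $T_0$. By analyticity, this is the same as $\phi$ vanishing at $T_0$ and being strictly monotone nearby. The point is *nondegenerate* if also $\phi'(T_0)\ne0$.

**Theorem** (Mæhlen–Svensson Seth). *Fix $s\ge1$.*

**(a)** *If asymmetric solutions accumulate at $(0,\lambda_0)$, then $\lambda_0$ is a double point, $0<T_0<\frac13$, and $\phi(T_0)=0$.*

**(b)** *Let $\lambda_0$ be symmetry breaking. For every small $v$ of the form (2) there is a solution $(u(v),\lambda(v))$, with $u(v)=v+O(|r|^2)$ in $H^s$ and $\lambda(v)\to\lambda_0$ as $r\to0$. The wave $u(v)$ is asymmetric if and only if*

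$$r_1r_2\ne0\quad\text{and}\quad\theta_1-\theta_2\notin\tfrac{\pi}{pq}\mathbb Z. \tag{4}$$

**(c)** *If $\lambda_0$ is also nondegenerate, then $v\mapsto(u(v),\lambda(v))$ is analytic and $\lambda(v)=\lambda_0+O(|r|^2)$. Its image is a four-dimensional manifold that contains every asymmetric solution near $(0,\lambda_0)$.*

**(d)** *If $p=1$ or $q=p+1$, then $\phi$ has no zero.*

**(e)** *The pair $(2,5)$ has a symmetry-breaking point. In particular, there are asymmetric waves of arbitrarily small amplitude.*

For wave numbers $k_1<k_2$ that need not be coprime, (d) excludes the cases $k_1\mid k_2$ and $(k_2-k_1)\mid k_1$. Every remaining pair has $k_1\ge2$ and $k_2\ge5$, so $(2,5)$ is the smallest pair that admits symmetry breaking.

The Zygmund spaces used in [1] satisfy $H^{\sigma+1}\subset\mathcal C^\sigma\subset L^\infty$ for $\sigma>0$. The statement above therefore contains the main theorem of [1], Theorem 1.2, together with its detailed forms, Theorems 2.6, 2.8, 2.9 and 4.10. As in [1], nondegeneracy is a hypothesis in (c), and is neither claimed nor needed in (e).

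### Previous work

The small symmetric waves were classified by Ehrnström, Johnson, Mæhlen and Remonato [3]. The proof of the theorem in [1] reduces (1) to four scalar equations, shows that two are dependent, and factorizes all four by a Taylor–Fourier expansion. For $(2,5)$ it runs a recursion to fifth order and obtains a thirteen-term formula for $\phi$. Most of that computation, and the evaluation of its limits, is omitted there.

Svensson Seth [2] extended the same factorization method to a general class of equations. Wang, Yan and Zhou [4] recently constructed asymmetric waves with vorticity for the Euler equations, by a different mechanism. I know of no other proof of the theorem above.

### What is new

The contribution is the proof, which is simpler in three places.

1. **One function replaces the four equations.** We write the reduced action as a function of three invariants and apply the chain rule. This replaces the dependence identity and both factorization results [1, Corollary 3.14, Propositions 4.3 and 4.4]. The case $p=1$ needs no separate reduction.
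2. **Third order suffices for $(2,5)$.** Stationarity of the action gives a one-line formula for $\phi$ in six coefficients of orders two and three. The whole sign computation is shown and can be checked by hand.
3. **Double points are chords of one concave curve.** This gives them explicitly. It replaces both the imported lemma on the shape of $m_T$ and the asymptotic analysis of an implicit equation [1, Lemma 3.4, Proposition 3.6].

The proof also exhibits the manifold in (c) as an analytic graph over a ball in $\mathbb R^4$. The corresponding topological statement appears without proof in [1, Remark 2.7].

The underlying tools are classical. The three invariants are standard for mode interactions with $O(2)$ symmetry [5], a theory applied to capillary–gravity waves in [6]. For the variational Lyapunov–Schmidt reduction in water waves, see for example [7]. Item 2 is Wigner's "$2n+1$ rule" from perturbation theory. From [1] I keep the criterion (4), the sign argument for (d), and the idea of varying $T$ and comparing the limits $T\to0$ and $T\to\frac13$.

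No result of [1]–[7] is assumed. Beyond elementary analysis, we use the analytic implicit function theorem [8, Theorem 4.5.4] and the product estimate $\|u^2\|_{H^\sigma}\le K_\sigma\|u\|_\infty\|u\|_{H^\sigma}$ for $\sigma\ge0$ [9, Chapter 13].

## 2. Double points are chords

**Lemma 1.** *For any $\lambda$, at most two integers $k\ge0$ satisfy $m_k=c$. The double points with given wave numbers $p<q$ form an analytic curve parametrized by $T\in(0,\frac13)$. On this curve:*

1. *$m_T'(\kappa p)<0<m_T'(\kappa q)$.*
2. *$\ell_k>0$ if $p<|k|<q$, and $\ell_k<0$ if $|k|<p$ or $|k|>q$.*
3. *For each positive integer $k\ne p,q$, with $\mu_k=\dfrac{pq+k^2}{(p+q)k}$,*

$$\lim_{T\uparrow1/3}\frac{c\kappa^4}{90}\,\ell_k=\frac1{(k^2-p^2)(q^2-k^2)},\qquad \lim_{T\downarrow0}c\,\ell_k=\frac{1+\sqrt{\mu_k}}{1-\mu_k}.$$

*Proof.* With $\nu_n=n^2\pi^2$, the partial fraction expansion of $\coth$ gives

$$g(t):=\sqrt t\coth\sqrt t=1+\sum_{n\ge1}\frac{2t}{t+\nu_n}.$$

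Hence $g''<0$ on $[0,\infty)$, and $g''(0)=-\frac2{45}$. We have $m_T(\xi)^2=(1+T\xi^2)/g(\xi^2)$. So $m_k=c$ means that the line $(1+Tt)/c^2$ meets the graph of $g$ at $t=\kappa^2k^2$. By strict concavity this happens at most twice.

A double point is one where this line is the chord $\alpha+\beta t$ through the graph at $t_1=\kappa^2p^2$ and $t_2=\kappa^2q^2$. Taking chords term by term gives

$$\alpha=1+\sum_{n\ge1}\frac{2t_1t_2}{(t_1+\nu_n)(t_2+\nu_n)},\qquad \beta=\sum_{n\ge1}\frac{2\nu_n}{(t_1+\nu_n)(t_2+\nu_n)}.$$

Thus each $\kappa>0$ gives exactly one double point, with $c=\alpha^{-1/2}$ and $T=\beta/\alpha$. As functions of $\kappa$, we have $\alpha'>0>\beta'$. Also $(\alpha,\beta)\to(1,\frac13)$ as $\kappa\to0$, and $\beta\to0$ as $\kappa\to\infty$. So $\kappa\mapsto T$ is a decreasing analytic diffeomorphism from $(0,\infty)$ onto $(0,\frac13)$.

The line crosses the graph transversally, and lies below it exactly on $(t_1,t_2)$. This proves statements 1 and 2.

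For statement 3, put $t=\kappa^2k^2$ and $\mu=m_k^2/c^2=(\alpha+\beta t)/g(t)$, so that $c\,\ell_k=(1+\sqrt\mu)/(1-\mu)$. As $\kappa\to0$, the error formula for linear interpolation gives

$$1-\mu\sim\tfrac12g''(0)(t-t_1)(t-t_2)=\tfrac1{45}\kappa^4(k^2-p^2)(q^2-k^2).$$

As $\kappa\to\infty$, we have $g(\kappa^2j^2)/\kappa\to j$ for $j=k,p,q$. Hence $(\alpha+\beta t)/\kappa\to(pq+k^2)/(p+q)$, and $\mu\to\mu_k$. ∎

## 3. The reduced action

Fix any $\lambda_0\in(0,\infty)^3$. For complex $(\kappa,T)$ near $(\kappa_0,T_0)$, the numbers

$$m_k^2/k=(T\kappa+\kappa^{-1}k^{-2})\tanh(\kappa k),\qquad k\ge1,$$

stay in one compact subset of the open right half-plane. So the functions $m_k/\sqrt k$ are holomorphic there, with moduli uniformly bounded above and below. By Cauchy's estimates, $J$ is analytic from a neighbourhood of $(0,\lambda_0)$ in $H^s\times\mathbb R^3$ to $H^{s-1/2}$.

A solution satisfies $u=M^{-1}(cu-u^2)$. If $\|u\|_\infty\le1$ and $\lambda$ is near $\lambda_0$, the product estimate gives $\|u\|_{H^{\sigma+1/2}}\le K'_\sigma\|u\|_{H^\sigma}$. Iterating from $\sigma=0$ shows that solutions small in $L^\infty$ are small in $H^s$. We may therefore work in $H^s$.

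Let $V$ be the kernel of $M-c$ at $\lambda_0$, and let $W$ be its $L^2$-orthogonal complement. For $\lambda$ near $\lambda_0$, the operator $M-c$ is an isomorphism from $W\cap H^s$ to $W\cap H^{s-1/2}$. By the implicit function theorem, each small $v\in V$ determines a unique small $U=U(v,\lambda)$ with

$$U-v\in W,\qquad J(U,\lambda)\in V. \tag{5}$$

The map $U$ is analytic, and every solution near $(0,\lambda_0)$ has the form $(U(v,\lambda),\lambda)$. Let $L$ be $(c-M)^{-1}$ on $W$ and zero on $V$. Then (5) reads $U=v+L(U^2)$. The expansion of $U$ into homogeneous terms in $v$ therefore begins

$$U=u_1+u_2+u_3+O(|v|^4),\qquad u_1=v,\quad u_2=L(u_1^2),\quad u_3=2L(u_1u_2). \tag{6}$$

By uniqueness, $v\mapsto U$ commutes with translations and reflections. So does the projection $U\mapsto v$. Hence **$U$ and $v$ have exactly the same symmetries.** This has two consequences.

- If $\lambda_0$ is not a double point, every $v\in V$ is a constant plus at most one sinusoid. All solutions near $(0,\lambda_0)$ are then symmetric.
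- If $\lambda_0$ is a double point whose wave numbers have a common divisor $n$, all nearby solutions have period $2\pi/n$. Replacing $u(x)$ by $u(x/n)$ and $\kappa$ by $n\kappa$ divides the wave numbers by $n$.

From now on, $\lambda_0$ is a double point with coprime wave numbers $p<q$, so $L$ has symbol $\ell_k$. Write $\langle f\rangle$ for the mean of $f$ over a period. Define the action and the reduced action by

$$S(u)=\bigl\langle\tfrac12u(M-c)u+\tfrac13u^3\bigr\rangle,\qquad \Phi(v,\lambda)=S(U(v,\lambda)).$$

The $L^2$-gradient of $S$ is $J$. By (5), the variation of $U-v$ is orthogonal to $J(U,\lambda)$. Hence

$$d_v\Phi[h]=\langle J(U,\lambda)\,h\rangle\qquad(h\in V). \tag{7}$$

Thus **$U(v,\lambda)$ solves (1) if and only if $d_v\Phi=0$.** The function $\Phi$ is analytic, and invariant under translations and reflections of $v$.

## 4. Three invariants: proof of (a), (b) and (c)

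Write (2) as

$$v=Xe^{ipx}+Ye^{-iqx}+\text{complex conjugate},\qquad X=\tfrac12r_1e^{ip\theta_1},\quad Y=\tfrac12r_2e^{-iq\theta_2}.$$

Translation by $x_0$ multiplies $X$ by $e^{ipx_0}$ and $Y$ by $e^{-iqx_0}$. The reflection $x\mapsto-x$ conjugates both. Put $\zeta=X^qY^p$ and

$$I=(I_1,I_2,I_3):=\bigl(|X|^2,\ |Y|^2,\ \zeta+\bar\zeta\bigr)=\Bigl(\tfrac14r_1^2,\ \tfrac14r_2^2,\ 2^{1-N}r_1^qr_2^p\cos pq(\theta_1-\theta_2)\Bigr).$$

**Lemma 2.** *The function $v$ is asymmetric if and only if (4) holds. In that case $dI_1,dI_2,dI_3$ are linearly independent at $v$.*

*Proof.* Condition (4) says that $\zeta\notin\mathbb R$. If $v$ is even, then $X$, $Y$ and $\zeta$ are real. Since $\zeta$ is translation invariant, it is real for every symmetric $v$.

Conversely, suppose that (4) fails. If $r_1r_2=0$, then $v$ is a single sinusoid. Otherwise, Bézout's identity gives integers $a,b$ with $\theta_1-\theta_2=\pi a/p-\pi b/q$. Both cosines in (2) are then even about the point $\pi a/p-\theta_1=\pi b/q-\theta_2$.

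Finally, under (4) the matrix $\partial I/\partial(r_1,r_2,\theta_1)$ is triangular with nonzero diagonal. ∎

Let $\Gamma(\lambda)$ be the coefficient of $X^qY^p$ in the Taylor series of $\Phi$ in $X,\bar X,Y,\bar Y$.

**Lemma 3.** *There is a real-analytic function $G$ near $(0,\lambda_0)\in\mathbb R^3\times\mathbb R^3$ such that $\Phi(v,\lambda)=G(I(v),\lambda)$. It satisfies*

$$\nabla_IG(0,\lambda)=\bigl(m_p-c,\ m_q-c,\ \Gamma(\lambda)\bigr).$$

*On the curve of double points, $q\,\Gamma=2^{N-1}\phi$.*

*Proof.* Only translation-invariant monomials occur in the Taylor series of $\Phi$. The monomial $X^a\bar X^{a'}Y^b\bar Y^{b'}$ is invariant exactly when $(a-a',b-b')$ is an integer multiple of $(q,p)$. By reflection invariance, conjugate monomials have equal coefficients, and these are real because $\Phi$ is real. Therefore

$$\Phi=\sum_{a,b,n\ge0}\gamma_{abn}(\lambda)\,I_1^aI_2^b\,(\zeta^n+\bar\zeta^n).$$

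Now $\zeta$ and $\bar\zeta$ are the roots of $t^2-I_3t+I_1^qI_2^p$. So $\zeta^n+\bar\zeta^n$ is a polynomial in $I$, with no constant or linear term when $n\ge2$. For small complex $I$, both roots are small. Since the Taylor series of $\Phi$ converges absolutely on a polydisc, the displayed series converges uniformly for complex $(I,\lambda)$ near $(0,\lambda_0)$. Its sum is the required analytic function $G$.

The components of $\nabla_IG(0,\lambda)$ are thus the coefficients of $|X|^2$, $|Y|^2$ and $\zeta$ in $\Phi$. The first two are read off from the quadratic part,

$$\tfrac12\langle v(M-c)v\rangle=(m_p-c)|X|^2+(m_q-c)|Y|^2.$$

Finally, (7) gives $\partial_X\Phi=(m_p-c)\bar X+\langle U^2e^{ipx}\rangle$. Discard all monomials containing $\bar X$ or $\bar Y$. The equation $U=v+L(U^2)$ then becomes (3), so $U$ becomes $Z(Xe^{ipx},Ye^{-iqx})$. Comparing coefficients of $X^{q-1}Y^p$ gives $q\Gamma=2^{N-1}\phi$. ∎

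By the chain rule, $d_v\Phi=\sum_j(\partial G/\partial I_j)\,dI_j$. Consequently the system

$$\nabla_IG(I(v),\lambda)=0 \tag{8}$$

is **sufficient** for $U(v,\lambda)$ to solve (1). By Lemma 2, it is also **necessary** when $v$ is asymmetric.

Regard $I$ as a free variable. At $(0,\lambda_0)$, the Jacobian determinant of the first two equations in (8) with respect to $(c,\kappa)$ is

$$p\,m_{T_0}'(\kappa_0p)-q\,m_{T_0}'(\kappa_0q),$$

which is negative by Lemma 1. These two equations therefore determine $(c,\kappa)$ locally as an analytic function of $(I,T)$. At $I=0$ they give the curve of double points. Substituting in the third equation reduces (8) to one analytic equation,

$$f(I,T)=0,\qquad\text{where}\quad f(0,T)=\frac{2^{N-1}}q\,\phi(T). \tag{9}$$

**Proof of (a).** By Section 3, $\lambda_0$ is a double point, so $0<T_0<\frac13$. Nearby asymmetric solutions satisfy (9). Passing to the limit gives $\phi(T_0)=0$. ∎

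**Proof of (b).** Choose a small $\delta>0$ such that $T_0$ is the only zero of $\phi$ in $[T_0-\delta,T_0+\delta]$. For small $I$, the values $f(I,T_0\pm\delta)$ have opposite signs. So (9) has a root $T(I)$ between these two points, and by compactness $T(I)\to T_0$ as $I\to0$.

Taking $I=I(v)$ gives parameters $\lambda(v)$ that satisfy (8) and tend to $\lambda_0$. Put $u(v)=U(v,\lambda(v))$. This is a solution, and it equals $v+O(|r|^2)$ by (6). It has the same symmetries as $v$, so Lemma 2 gives the criterion (4). ∎

**Proof of (c).** If $\phi'(T_0)\ne0$, the root $T(I)$ is locally unique and analytic. So $\lambda(v)$ is an analytic function of $I(v)$, and $I(v)=O(|r|^2)$. The projection of $u(v)$ onto $V$ is $v$, so the family is an analytic graph over a ball in $V$. Every nearby asymmetric solution satisfies (8), and hence lies on this graph. ∎

## 5. The excluded pairs: proof of (d)

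Write $Z=\sum Z_{ab}X^aY^b$. The coefficient that defines $\phi$ involves only the $Z_{ab}$ with $a\le q-1$, $b\le p$ and $1\le a+b\le N-2$. Consider such indices with $a+b\ge2$, and put $k=ap-bq$. We claim that all the corresponding $\ell_k$ have the same strict sign $\epsilon$.

- Let $p=1$. Then $|k|$ is $a$ or $q-a$, according as $b=0$ or $b=1$. In both cases $2\le|k|\le q-1$, so $\ell_k>0$ by Lemma 1.
- Let $q=p+1$. Modulo $N$ we have $q\equiv-p$ and $k\equiv(a+b)p$, and $p$ is invertible. So $|k|\in\{p,q\}$ would force $a+b\equiv\pm1$, which is impossible. No integer lies strictly between $p$ and $q$, so $\ell_k<0$.

By (3) and induction on $a+b$, each of these $Z_{ab}$ has strict sign $\epsilon^{a+b-1}$. Hence $\phi$ has strict sign $\epsilon^{N-3}$. ∎

## 6. The pair (2,5): proof of (e)

We must show that $\Gamma$, the coefficient of $X^5Y^2$ in $\Phi$, changes sign along the curve of double points.

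By (5), $S$ is stationary at $U$ in all directions in $W$. By (6), the difference $U-(u_1+u_2+u_3)$ lies in $W$ and is $O(|v|^4)$. Therefore

$$\Phi=S(u_1+u_2+u_3)+O(|v|^8).$$

The quadratic part of $S$ contributes only terms of degree at most six. So the part of $\Phi$ of degree seven is

$$\langle u_1u_3^2+u_2^2u_3\rangle. \tag{10}$$

Discard monomials containing $\bar X$, $\bar Y$ or $Y^3$, and absorb $e^{2ix}$ and $e^{-5ix}$ into $X$ and $Y$. Then (6) gives

$$u_1=X+Y,\qquad u_2=AX^2+BXY+CY^2,\qquad u_3=DX^3+EX^2Y+FXY^2,$$

where

$$A=\ell_4,\quad B=2\ell_3,\quad C=\ell_{10},\qquad D=2\ell_6A,\quad E=2\ell_1(A+B),\quad F=2\ell_8(B+C).$$

The coefficient of $X^5Y^2$ in $u_1u_3^2$ is $E^2+2DF+2DE$. In $u_2^2u_3$ it is $A^2F+2ABE+(B^2+2AC)D$. Hence (10) gives

$$\boxed{\ \Gamma=E\,(E+2AB)+D\,(2E+2F+B^2+2AC)+A^2F.\ } \tag{11}$$

This is a homogeneous polynomial of degree four in the $\ell_k$. Multiplying all the $\ell_k$ by one positive factor does not change its sign. It is therefore enough to evaluate (11) on positive multiples of the two limits in Lemma 1. We use

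$$\frac{100}{(k^2-4)(25-k^2)}\quad(T\uparrow\tfrac13),\qquad\qquad\frac{1+\sqrt{\mu_k}}{10(1-\mu_k)}\quad(T\downarrow0).$$

The table gives these values, with decimals truncated after three places.

| $k$ | $1$ | $3$ | $4$ | $6$ | $8$ | $10$ |
|---|---|---|---|---|---|---|
| $\mu_k$ | $11/7$ | $19/21$ | $13/14$ | $23/21$ | $37/28$ | $11/7$ |
| $T\uparrow\frac13$ | $-1.388$ | $1.250$ | $0.925$ | $-0.284$ | $-0.042$ | $-0.013$ |
| $T\downarrow0$ | $-0.394$ | $2.048$ | $2.749$ | $-2.148$ | $-0.668$ | $-0.394$ |

**The limit $T\uparrow\frac13$.** Here

$$0<A<1,\qquad B=2.5,\qquad C,D<0,\qquad E<-9,\qquad -1<F<0.$$

The first bracket in (11) is less than $-9+5=-4$, so the first term exceeds $36$. The second bracket is less than $-18+6.25<0$, so the second term is positive. The third term exceeds $-1$. The sum is greater than $35$.

**The limit $T\downarrow0$.** Here

$$2.7<A<2.8,\quad B>4,\quad -0.4<C<0,\quad -12<D<0,\quad -5.5<E<-5.3,\quad -5<F<-4.9.$$

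The first bracket exceeds $-5.5+21.6>16$, so the first term is less than $-84$. The second bracket exceeds $-11-10+16-2.24=-7.24$, so the second term is less than $12\cdot7.24<87$. The third term is less than $-2.7^2\cdot4.9<-35$. The sum is less than $-32$.

Thus $\phi=\frac5{64}\Gamma$ is negative near $T=0$ and positive near $T=\frac13$. Being analytic, it changes sign at some $T_0\in(0,\frac13)$. The corresponding double point is symmetry breaking, and (b) gives asymmetric waves of arbitrarily small amplitude. ∎

## References

[1] O. Mæhlen and D. Svensson Seth, *Asymmetric travelling wave solutions of the capillary-gravity Whitham equation*, arXiv:2312.15343. Statement numbers refer to the arXiv version.

[2] D. Svensson Seth, *On small-amplitude asymmetric water waves*, arXiv:2405.01315.

[3] M. Ehrnström, M. A. Johnson, O. I. H. Mæhlen and F. Remonato, *On the bifurcation diagram of the capillary–gravity Whitham equation*, Water Waves 1 (2019); arXiv:1901.03534.

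[4] Y. Wang, S. Yan and M. Zhou, *Asymmetric periodic water waves in finite depth*, arXiv:2609.08150.

[5] G. Dangelmayr, *Steady-state mode interactions in the presence of O(2)-symmetry*, Dynam. Stability Systems 1 (1986), 159–185.

[6] H. Okamoto and M. Shōji, *Remarks on the bifurcation of two dimensional capillary-gravity waves of finite depth*, Publ. Res. Inst. Math. Sci. 30 (1994), 611–640.

[7] T. Barbieri, M. Berti, A. Maspero and M. Mazzucchelli, *Bifurcation of gravity-capillary Stokes waves with constant vorticity*, arXiv:2501.14353.

[8] B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation*, Princeton University Press, 2003.

[9] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer, 1996.
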